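\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newtheorem{problem}[definition]{Problem}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{\bf\Large Independent sets in Fan-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-Fan $F^k$ is a $k$-uniform analogue of the triangle. Bohman, Liu, and Mubayi showed that its Ramsey number $r_k(F^k,t)$ has order $t^2$ for every $k\ge 3$, and asked for the limit of $r_k(F^k,t)/t^2$. We answer this question for triple systems by proving that
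\[
r_3(F^3,t)=\left(\frac14+o(1)\right)t^2 .
\]
Equivalently, the smallest independence number of an $F^3$-free triple system on $n$ vertices is $(2+o(1))\sqrt n$. We know of no other fixed graph or hypergraph whose Ramsey number against a clique is superlinear and has been determined asymptotically.

For $k\ge4$ we determine $r_k(F^k,t)$, for large $t$, within a factor less than $4$. We also give a construction showing that the one which is optimal for $k=3$ is not optimal for $k=5,6,7$.

The main tool is a sharp analogue of Shearer's theorem that holds for all graphs: a graph with $n$ vertices and average degree $d$ has an induced subgraph on $(4-o(1))n/d$ vertices in which every nontrivial component lies in the neighborhood of a vertex.
\end{abstract}

\section{Introduction}

We call a $k$-uniform hypergraph a \emph{$k$-graph} and identify it with its set of edges. The \emph{independence number} $\alpha(\HH)$ of a $k$-graph $\HH$ is the size of a largest set of vertices that spans no edge. For a fixed $k$-graph $F$, the \emph{Ramsey number} $r_k(F,t)$ is the least $n$ for which $\alpha(\HH)\ge t$ holds for all $F$-free $k$-graphs $\HH$ on $n$ vertices. Logarithms are natural, and in asymptotic statements $k$ is fixed.

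By Tur\'an's theorem \cite{Tu}, a graph with $n$ vertices and average degree $d$ has an independent set of size at least $n/(d+1)$. Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} gained a factor of order $\log d$ for triangle-free graphs. This gives $r_2(K_3,t)=O(t^2/\log t)$, and Kim \cite{Kim} proved that this is the right order. The leading constant has been much harder to find. The bounds
\[
\left(\frac12+o(1)\right)\frac{t^2}{\log t}\le r_2(K_3,t)\le (1+o(1))\frac{t^2}{\log t}
\]
are due to Hefty, Horn, King, and Pfender \cite{HHKP} and to Shearer \cite{Sh}, respectively. For hypergraph versions of the triangle, work has concentrated on the order of magnitude (e.g.\ see \cite{KMV,BDM}). In this paper we find the leading constant for one of them.

\subsection{The $k$-Fan}

The \emph{$k$-Fan} $F^k$ has an edge $E=\{u_1,\dots,u_k\}$, a vertex $v\notin E$, and $k$ more edges $E_1,\dots,E_k$ with
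\[
E_i\cap E=\{u_i\}\quad\text{for all } i,\qquad\text{and}\qquad E_i\cap E_j=\{v\}\quad\text{for all } i\ne j .
\]
We call $E$ the \emph{base}, $v$ the \emph{apex}, and $E_i$ the \emph{spoke} through $u_i$. Thus $F^2=K_3$. Mubayi and Pikhurko \cite{MP} defined the Fan and proved an analogue of Mantel's theorem for it.

Bohman, Liu, and Mubayi \cite{BLM} considered its Ramsey number in their study of independent sets in hypergraphs that omit an intersection size. They found that the logarithm in $r_2(K_3,t)$ disappears when $k\ge3$.

\begin{theorem}[Bohman--Liu--Mubayi \cite{BLM}]\label{THM:BLM}
For all $t\ge k\ge3$,
\[
\left\lfloor\frac t2\right\rfloor\left\lfloor\frac{t-1}{2(k-2)}\right\rfloor<r_k(F^k,t)\le t(t-1)+1 .
\]
\end{theorem}

The upper bound rests on a theorem of Loh \cite{Loh}. The lower bound uses the $L$-construction of Cooper and Mubayi \cite{CM}, whose vertices are the points of a grid and whose edges are $L$-shaped sets.

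Bohman, Liu, and Mubayi asked for the limit of $r_k(F^k,t)/t^2$ as $t\to\infty$. Lebedev \cite{Le} recently determined the exponents in their problem on omitted intersections, but we know of no earlier improvement to either bound in Theorem~\ref{THM:BLM}.

\subsection{$k=3$}

For triple systems Theorem~\ref{THM:BLM} leaves the constant between $1/4$ and $1$. Our main result is that the limit exists and equals $1/4$.

\begin{theorem}\label{THM:main}
As $t\to\infty$,
\[
r_3(F^3,t)=\left(\frac14+o(1)\right)t^2 .
\]
In other words, every $F^3$-free $3$-graph on $n$ vertices has an independent set of size $(2-o(1))\sqrt n$, and the constant $2$ is best possible.
\end{theorem}

\subsection{$k\ge4$}

The two bounds in Theorem~\ref{THM:BLM} differ by a factor of about $4(k-2)$. The next result shows that the lower bound has the correct dependence on $k$.

\begin{theorem}\label{THM:upper}
For every fixed $k\ge3$,
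\[
r_k(F^k,t)\le\left(\frac1{\max\{4,\,k-1\}}+o(1)\right)t^2 .
\]
\end{theorem}

Theorem~\ref{THM:main} might suggest that the $L$-construction is asymptotically optimal for every $k$. A construction from the chords of a circle shows that it is not.

\begin{theorem}\label{THM:lower}
For all $t\ge k\ge5$,
\[
r_k(F^k,t)>\binom{\lfloor 2(t-1)/(k-1)\rfloor}{2}=\left(\frac{2}{(k-1)^2}-o(1)\right)t^2 .
\]
\end{theorem}

For $k=5,6,7$ this gives the constants $1/8$, $2/25$, $1/18$ in place of $1/12$, $1/16$, $1/20$. For $k\ge8$ the $L$-construction is better. Our results do not determine the limit, or show that it exists, for any $k\ge4$. For $k=4$ and $k=5$ the constants in the lower and upper bounds are $1/8$ and $1/4$.

\begin{problem}
Is $r_k(F^k,t)=(1/8+o(1))t^2$ for $k=4$ and $k=5$?
\end{problem}

\subsection{An analogue of Shearer's theorem for all graphs}

Let $G$ be a graph, and let $N(v)$ denote the set of neighbors of a vertex $v$ (so $v\notin N(v)$). We say that $I\subset V(G)$ is \emph{admissible} if every component of $G[I]$ with at least two vertices is contained in $N(v)$ for some $v\in V(G)$. The vertex $v$ may depend on the component. Let $\beta(G)$ be the size of a largest admissible set.

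If $G$ is triangle-free, then $\beta(G)=\alpha(G)$, and Shearer's theorem \cite{Sh} gives $\beta(G)\ge(1-o(1))n\log d/d$. For arbitrary graphs the gain over Tur\'an's bound is a factor of exactly $4$.

\begin{theorem}\label{THM:graph}
For every $\epsilon>0$ there exists $d_0$ such that the following holds for all $d\ge d_0$. Every graph $G$ with $n$ vertices and average degree at most $d$ satisfies
\[
\beta(G)\ge(4-\epsilon)\frac nd .
\]
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item[(a)] The constant $4$ cannot be improved. Let $G$ be the graph on the $m\times m$ grid in which two points are adjacent if they share a row or a column. A connected subset of a neighborhood lies in one row or in one column. So every point of an admissible set is alone in its row or alone in its column, and $\beta(G)\le 2m$. Here $n=m^2$ and $d=2m-2$, so $\beta(G)<4n/d$.
\item[(b)] We apply Theorem~\ref{THM:graph} to the graph formed by the pairs that are, roughly speaking, centers of large sunflowers in a Fan-free $k$-graph. Neighborhoods in this graph contain no edge of the $k$-graph. After a random sampling of the vertices, every remaining edge of the $k$-graph is connected in this graph. Admissible sets are then independent.
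\end{itemize}

Section~\ref{SEC:graph} contains the proof of Theorem~\ref{THM:graph}. We deduce Theorems~\ref{THM:main} and~\ref{THM:upper} in Section~\ref{SEC:upper}, and give the construction for Theorem~\ref{THM:lower} in Section~\ref{SEC:lower}.

\section{Proof of Theorem~\ref{THM:graph}}\label{SEC:graph}

We use induction with a convex function of the average degree, as Shearer did in \cite{Sh}. His proof adds one vertex at a time and deletes its neighbors, which gains nothing when the neighborhoods are dense. We add many vertices from a single neighborhood at once. The vertices adjacent to many of them are then deleted only once, so their cost is shared.

\subsection{Preliminaries}

Let $G$ be a graph with vertex set $V$, and let $\deg(x)$ be the degree of $x$. For $X\subset V$ let $e(X)$ be the number of edges inside $X$, and let $N[X]$ consist of $X$ and all vertices with a neighbor in $X$. Given a real number $D$, define the \emph{cost} of $X$ by
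\begin{equation}\label{equ:cost}
c(X)=D|X|-|\{f\in G: f\cap X\ne\emptyset\}|=\sum_{x\in X}\bigl(D-\deg(x)\bigr)+e(X).
\end{equation}
This is the amount by which $D|V|-|G|$ decreases when $X$ is deleted. Adding a vertex to $X$ increases its cost by at most $D$.

The following lemma is the main step.

\begin{lemma}\label{LEMMA:cheap}
Let $D$ be sufficiently large, and let $G$ be a graph on $n\ge1$ vertices with average degree $d$ and maximum degree at most $D$. Then there is a nonempty set $S\subset V$, which is a single vertex or a subset of the neighborhood of a vertex, such that
\[
c(N[S])\le M|S|,\qquad\text{where}\qquad M=\frac{D^2}{8}+D(D-d)+\frac{5D^2}{\log D}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:cheap}]
Let $r=\lceil\sqrt D\,\rceil$. If some vertex $b$ has degree less than $r$, then $c(N[\{b\}])\le rD\le M$ and we are done. So assume that all degrees are at least $r$.

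For each vertex $b$, list $N(b)$ in nonincreasing order of degree in the graph $G[N(b)]$, and let $T(b)$ be the set of the first $r$ vertices in the list.

\begin{claim}\label{CLAIM:mantel}
If $v\in T(b)$, then $e\bigl(N(b)\setminus N(v)\bigr)\le D^2/8+rD/2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:mantel}]
Let $s=|N(b)\cap N(v)|$, so that $|N(b)\setminus N(v)|\le D-s$. Every vertex of $N(b)\setminus T(b)$ has at most $s$ neighbors in $N(b)$, and each of the $r$ vertices of $T(b)$ has at most $D$. Summing degrees gives
\[
2e\bigl(N(b)\setminus N(v)\bigr)\le (D-s)s+rD\le D^2/4+rD. \qedhere
\]
\end{proof}

For $v,x\in V$ define
\[
B_v=\{b\in V: v\in T(b)\}\qquad\text{and}\qquad \pi_v(x)=|B_v\cap N(x)| .
\]
Then $B_v\subset N(v)$, and every vertex lies in exactly $r$ of the sets $B_v$. Therefore
\begin{equation}\label{equ:pools}
\sum_{v}|B_v|=rn\qquad\text{and}\qquad \sum_v\pi_v(x)=r\deg(x)\le rD\quad\text{for all }x\in V.
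\end{equation}
We will take $S$ to be a random subset of some $B_v$, with a density $p$ supplied by the next claim. Write $q_v(x)=\min\{1,p\,\pi_v(x)\}$.

\begin{claim}\label{CLAIM:scale}
There exists $p\in[r^{-1/2},1]$ such that
\[
\sum_{v,x}q_v(x)^2\le \frac{8prnD}{\log D}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:scale}]
For every $a\ge0$ we have $\int_0^\infty\min\{1,pa\}^2p^{-2}\,dp=2a$. So, by \eqref{equ:pools},
\[
\int_{r^{-1/2}}^1\Bigl(\frac1p\sum_{v,x}q_v(x)^2\Bigr)\frac{dp}{p}\le 2\sum_{v,x}\pi_v(x)\le 2rnD .
\]
The claim follows, since $\int_{r^{-1/2}}^1dp/p=\frac12\log r\ge\frac14\log D$.
\end{proof}

Fix such a $p$. For each $v$, form $S_v\subset B_v$ by keeping each vertex independently with probability $p$, and let $Y_v=N[S_v]\setminus N(v)$. Since $|N(v)|\le D$,
\begin{equation}\label{equ:split}
c(N[S_v])\le D^2+\sum_{x\in Y_v}\bigl(D-\deg(x)\bigr)+e(Y_v).
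\end{equation}
As $S_v\subset N(v)$, every vertex of $Y_v$ has a neighbor in $S_v$. Hence $P(x\in Y_v)\le p\,\pi_v(x)$, and \eqref{equ:pools} gives
\begin{equation}\label{equ:deficit}
\sum_v\EE\Bigl[\sum_{x\in Y_v}\bigl(D-\deg(x)\bigr)\Bigr]\le prD\sum_{x\in V}\bigl(D-\deg(x)\bigr)=prn\cdot D(D-d).
\end{equation}

Next let $xy$ be an edge of $G$ with $x,y\notin N(v)$. If $x,y\in Y_v$, then either $S_v$ meets $N(x)\cap N(y)$, or it meets both of the disjoint sets $N(x)\setminus N(y)$ and $N(y)\setminus N(x)$. By independence,
\[
P(x,y\in Y_v)\le p\,|B_v\cap N(x)\cap N(y)|+q_v(x)q_v(y).
\]
We sum over these edges and use $q_v(x)q_v(y)\le\frac12\left(q_v(x)^2+q_v(y)^2\right)$ to obtain
\[
\EE[e(Y_v)]\le p\sum_{b\in B_v}e\bigl(N(b)\setminus N(v)\bigr)+\frac D2\sum_xq_v(x)^2 .
\]
By \eqref{equ:pools} and Claims~\ref{CLAIM:mantel} and~\ref{CLAIM:scale},
\begin{equation}\label{equ:inside}
\sum_v\EE[e(Y_v)]\le prn\left(\frac{D^2}8+\frac{rD}2+\frac{4D^2}{\log D}\right).
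\end{equation}

For large $D$ we have $D^2/(pr)+rD/2\le D^{7/4}+D^{3/2}\le D^2/\log D$. So \eqref{equ:split}, \eqref{equ:deficit}, and \eqref{equ:inside} imply that
\[
\sum_v\EE\bigl[c(N[S_v])\bigr]\le prnM=M\sum_v\EE\bigl[|S_v|\bigr].
\]
Outcomes with $S_v=\emptyset$ contribute zero to both sides, and some $S_v$ is nonempty with positive probability. Therefore $c(N[S_v])\le M|S_v|$ holds for some $v$ and some nonempty outcome $S_v\subset N(v)$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{THM:graph}]
Fix $0<\eta\le1/100$ with $4/(1+20\eta)>4-\epsilon$. Choose $d_1\ge3/\eta$ so large that $5/\log d_1\le\eta$ and Lemma~\ref{LEMMA:cheap} holds for all $D\ge d_1$. For $x\ge0$ define
\[
h(x)=(1+20\eta)(x+1)+4(d_1+1)(x+1)^{1-\eta}\qquad\text{and}\qquad\phi(x)=\frac4{h(x)} .
\]
The function $h$ is positive, increasing, and concave, so $\phi$ is decreasing and convex. Moreover,
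\begin{equation}\label{equ:h}
(1-\eta)h(x)\le(x+1)h'(x)\le h(x).
\end{equation}
Since $\phi$ is decreasing and $x\phi(x)\to4/(1+20\eta)$ as $x\to\infty$, it suffices to prove that every graph $G$ with $n$ vertices and average degree exactly $d$ satisfies
\begin{equation}\label{equ:induction}
\beta(G)\ge n\phi(d).
\end{equation}

We proceed by induction on $n$. Independent sets are admissible, so if $d\le d_1$, then Tur\'an's theorem gives $\beta(G)\ge n/(d_1+1)\ge n\phi(d)$. This includes the case $n=1$. Now suppose that $d>d_1$, and let
\[
\mu=-2\phi'(d)=\frac{8h'(d)}{h(d)^2}\qquad\text{and}\qquad
D=\frac{\phi(d)-d\phi'(d)}{\mu}=\frac12\left(d+\frac{h(d)}{h'(d)}\right).
\]
It follows from \eqref{equ:h} and $d\ge3/\eta$ that
\begin{equation}\label{equ:parameters}
0<\mu\le\frac{8}{(1+20\eta)d^2}\qquad\text{and}\qquad
d\le D\le\frac12\left(d+\frac{d+1}{1-\eta}\right)\le(1+\eta)d .
\end{equation}
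We use the cost \eqref{equ:cost} with this value of $D$.

Let $X\subset V$ be nonempty, and suppose that $G-X$ has $n'$ vertices and $m'$ edges. The induction hypothesis and the tangent line of $\phi$ at $d$ give
\[
\beta(G-X)\ge n'\phi(d)+\phi'(d)(2m'-dn')=\mu(Dn'-m'),
\]
and this is also true when $n'=0$. Since $n\phi(d)=\mu(Dn-|G|)$, we obtain
\begin{equation}\label{equ:delete}
\beta(G-X)\ge n\phi(d)-\mu\,c(X).
\end{equation}

Note that an admissible set of an induced subgraph of $G$ is admissible in $G$. If some vertex $x$ has degree greater than $D$, then $c(\{x\})<0$, and \eqref{equ:induction} follows from \eqref{equ:delete} with $X=\{x\}$. Otherwise, let $S$ be the set given by Lemma~\ref{LEMMA:cheap}. By \eqref{equ:parameters} and the choice of $d_1$,
\[
\frac{c(N[S])}{|S|}\le\left(\frac18+2\eta\right)D^2\le(1+16\eta)(1+\eta)^2\frac{d^2}8\le(1+20\eta)\frac{d^2}{8}\le\frac1\mu .
\]
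The set $S$ is admissible, and no edge joins it to $G-N[S]$. So its union with any admissible set of $G-N[S]$ is admissible in $G$. By \eqref{equ:delete},
\[
\beta(G)\ge|S|+\beta(G-N[S])\ge|S|+n\phi(d)-\mu\,c(N[S])\ge n\phi(d). \qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{THM:main} and~\ref{THM:upper}}\label{SEC:upper}

Fix $k\ge3$ and let $t$ be large. Throughout this section $\HH$ is an $F^k$-free $k$-graph on $n=r_k(F^k,t)-1$ vertices with $\alpha(\HH)<t$. By Theorem~\ref{THM:BLM}, we have $n\le t^2$.

\subsection{Preliminaries}

Our definitions are in the spirit of the delta-system method (e.g.\ see \cite{Fu}). Call a set $S\subset V(\HH)$ a \emph{kernel} if for every $W\subset V(\HH)\setminus S$ with $|W|\le k^2$, some edge of $\HH$ contains $S$ and is disjoint from $W$. Every edge is a kernel, and every kernel has at most $k$ vertices.

For each set $S$ that is not a kernel, fix a set $Z(S)\subset V(\HH)\setminus S$ of size at most $k^2$ that meets every edge containing $S$. We write $Z(uw)$ for $Z(\{u,w\})$, and similarly for triples.

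Let $G$ be the graph on $V(\HH)$ whose edges are the kernels of size two. Adjacency and paths in this section refer to $G$.

\begin{lemma}\label{LEMMA:transversal}
Let $v$ be a vertex, and let $P_1,\dots,P_m$ be pairwise disjoint subsets of $V(\HH)\setminus\{v\}$ such that every $P_i\cup\{v\}$ is a kernel. If $u_i\in P_i$ for all $i$, then $\{u_1,\dots,u_m\}$ is independent in $\HH$, and hence $m<t$. In particular, $N_G(v)$ is independent in $\HH$ and has fewer than $t$ vertices.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:transversal}]
Suppose not. After relabeling, $E=\{u_1,\dots,u_k\}$ is an edge. For $i=1,\dots,k$ in turn, choose an edge $E_i\supset P_i\cup\{v\}$ that is disjoint from
\[
W_i=\bigcup_{j<i}\bigl(E_j\setminus\{v\}\bigr)\cup\bigcup_{i<j\le k}P_j .
\]
This is possible because $|W_i|\le(k-1)^2$ and, by the earlier choices, $W_i$ is disjoint from the kernel $P_i\cup\{v\}$. Then $E,E_1,\dots,E_k$ form a copy of $F^k$ with apex $v$, a contradiction.
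\end{proof}

Call a set of vertices \emph{exceptional} if it has one of the following three types.
\begin{itemize}
\item[(1)] A kernel $\{u,w,z\}$ of size three with $uw\notin G$ and $uz\notin G$.
\item[(2)] A set $\{u,w,z,y\}$ of size four, where $uw\notin G$, $z\in Z(uw)$, the set $\{u,w,z\}$ is not a kernel, and $y\in Z(uwz)$.
\item[(3)] A set $P\cup\{z\}$, where $P$ is the vertex set of a path on three or four vertices whose ends $u,w$ are nonadjacent, and $z\in Z(uw)\setminus P$.
\end{itemize}
The next two lemmas show that exceptional sets are rare, and that an edge containing none of them is spanned by a star of $G$.

\begin{lemma}\label{LEMMA:count}
For $j\in\{3,4,5\}$ there are at most $2k^4nt^{j-2}$ exceptional sets of size $j$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:count}]
Fix $u$, and let $L$ be the graph of all pairs $wz$ for which $u,w,z$ are as in (1). If $wz\in L$, then $z\in Z(uw)$. Indeed, otherwise $Z(uw)$ would be disjoint from the kernel $\{u,w,z\}$, so some edge containing $u$ and $w$ would miss $Z(uw)$. Thus $L$ has maximum degree at most $k^2$. By Lemma~\ref{LEMMA:transversal}, a maximal matching in $L$ has fewer than $t$ edges. Hence $|L|\le2k^2t$, and there are at most $2k^2nt$ sets of type (1).

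There are at most $k^4n^2\le k^4nt^2$ sets of type (2). Since $G$ has maximum degree less than $t$, there are at most $k^2nt^2$ sets of type (3) and size four, and at most $k^2nt^3$ of size five.
\end{proof}

\begin{lemma}\label{LEMMA:star}
If $E\in\HH$ contains no exceptional set, then some vertex of $E$ is adjacent to all other vertices of $E$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:star}]
For every pair of distinct nonadjacent vertices $u,w\in E$, choose $z_{uw}\in Z(uw)\cap E$. The set $\{u,w,z_{uw}\}$ is a kernel, since otherwise $E$ would contain a set of type (2). This kernel is not of type (1), so $z_{uw}$ is adjacent to both $u$ and $w$.

Let $b$ have maximum degree in $G[E]$, and suppose that $w\in E\setminus\{b\}$ is not adjacent to $b$. Let $x=z_{bw}$. Then $x$ is adjacent to both $b$ and $w$, and its degree in $G[E]$ is at most that of $b$. So $b$ has a neighbor $u\in E\setminus\{x\}$ that is not adjacent to $x$, and $u,b,x,w$ is a path on four vertices.

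If $uw\in G$, then the path $b,u,w$ and the vertex $x\in Z(bw)$ form a set of type (3). If $uw\notin G$, then $z_{uw}$ is adjacent to both $u$ and $w$, so it is neither $b$ nor $x$. Now the path $u,b,x,w$ and the vertex $z_{uw}$ form a set of type (3). Both cases contradict the assumption on $E$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{THM:upper}]
Let $p=t^{-4/5}$ and $d=t^{1/5}+t^{1/6}=(1+o(1))pt$.

\begin{claim}\label{CLAIM:sample}
There is a set $U\subset V(\HH)$ of size at least $(1-o(1))dn/t$ that contains no exceptional set and for which $G[U]$ has maximum degree at most $d$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:sample}]
Let $U_0$ contain each vertex independently with probability $p$. By Lemma~\ref{LEMMA:count}, the expected number of exceptional sets in $U_0$ is at most
\[
\sum_{j=3}^5 2k^4nt^{j-2}p^j\le 6k^4pn\,\frac{(pt)^4}{t}=6k^4t^{-1/5}pn .
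\]
Given that $v\in U_0$, the number of neighbors of $v$ in $U_0$ has mean and variance at most $pt=t^{1/5}$. By Chebyshev's inequality, it exceeds $d$ with probability at most $t^{-2/15}$.

Delete from $U_0$ every vertex with more than $d$ neighbors in $U_0$, and one vertex of every exceptional set contained in $U_0$. The expected number of remaining vertices is $(1-o(1))pn=(1-o(1))dn/t$.
\end{proof}

Fix such a set $U$. By Lemma~\ref{LEMMA:star}, every edge of $\HH$ inside $U$ is spanned by a star of $G$. We use this in two ways.

First, every admissible set $I$ of $G[U]$ is independent in $\HH$. Indeed, an edge $E\subset I$ would be connected in $G$, so it would lie in one component of $G[I]$. It would therefore lie in some $N_G(v)$, contrary to Lemma~\ref{LEMMA:transversal}. Since $d\to\infty$, Theorem~\ref{THM:graph} gives
\begin{equation}\label{equ:four}
t>\beta(G[U])\ge(4-o(1))\frac{|U|}{d}\ge(4-o(1))\frac nt .
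\end{equation}

Second, we use a partition argument of Lov\'asz \cite{Lo}. Let $q=\lfloor d/(k-1)\rfloor+1$, and partition $U$ into $q$ parts so that as few edges of $G$ as possible lie inside parts. Every vertex has at most $d/q<k-1$ neighbors in its own part, as otherwise we could move it to a part in which it has fewer. So no part contains a star on $k$ vertices, and every part is independent in $\HH$. Hence
\begin{equation}\label{equ:k-1}
t>\frac{|U|}{q}\ge(k-1-o(1))\frac nt .
\end{equation}
By \eqref{equ:four} and \eqref{equ:k-1}, we have $n\le(1+o(1))t^2/\max\{4,k-1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
The upper bound is the case $k=3$ of Theorem~\ref{THM:upper}. By Theorem~\ref{THM:BLM}, we also have $r_3(F^3,t)>\lfloor t/2\rfloor\lfloor(t-1)/2\rfloor=(1/4-o(1))t^2$.
\end{proof}

\section{Proof of Theorem~\ref{THM:lower}}\label{SEC:lower}

Let $k\ge5$, and place $N$ points on a circle. A \emph{chord} is a pair of these points. Two chords \emph{cross} if their four ends are distinct and alternate around the circle. For distinct points $p,q$ let
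\[
L(p,q)=\{px: x\text{ lies strictly inside the clockwise arc from $p$ to $q$}\}.
\]
Let $\CC_N$ be the $k$-graph whose vertices are the $\binom N2$ chords and whose edges are the sets
\begin{equation}\label{equ:edge}
\{pq\}\cup A\cup B,\quad\text{where}\quad A\subset L(p,q),\quad B\subset L(q,p),\quad |A|,|B|\ge2,\quad |A|+|B|=k-1 .
\end{equation}
Each edge is a double star whose two stars lie on opposite sides of the chord $pq$.

\begin{fact}\label{FACT:zigzag}
No edge of $\CC_N$ contains two crossing chords. If $p,x,q,y$ are distinct points in clockwise order, then every edge that contains $px$ and $qy$ also contains $pq$.
\end{fact}

\begin{proof}[Proof of Fact~\ref{FACT:zigzag}]
Two chords with no common end in an edge $\{p'q'\}\cup A\cup B$ must have the form $p'x'\in A$ and $q'y'\in B$, where $p',x',q',y'$ are in clockwise order. So they do not cross. Among these four points, $p'$ and $q'$ are exactly those that are followed clockwise by the other end of their own chord. So the two chords determine $p'q'$ as stated.
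\end{proof}

\begin{proposition}\label{PROP:free}
The $k$-graph $\CC_N$ is $F^k$-free.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:free}]
Suppose that $\CC_N$ contains a Fan with apex $v$ and base $E=\{pq\}\cup A\cup B$ as in \eqref{equ:edge}. By Fact~\ref{FACT:zigzag}, the chord $v$ crosses no chord of $E$. In particular it does not cross $pq$. By the symmetry between $(p,A)$ and $(q,B)$, we may assume that both ends of $v$ lie on the closed clockwise arc from $q$ to $p$. Write $v=xy$, where $x$ comes before $y$ on this arc.

Suppose first that $y\ne p$. For every $pu\in A$, the points $p,u,x,y$ are distinct and in clockwise order. So, by Fact~\ref{FACT:zigzag}, the spoke through $pu$ contains $px$. Since $|A|\ge2$, two spokes share the chord $px\ne v$, a contradiction.

Now suppose that $y=p$. Then $x\ne q$, because $v\notin E$. Let $qw\in B$. As $qw$ does not cross $xp$, either $w=x$ or the points $q,w,x,p$ are distinct and in clockwise order. In both cases the spoke through $qw$ contains $qx$. Since $|B|\ge2$, two spokes share the chord $qx\ne v$, again a contradiction.
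\end{proof}

The bound on the independence number adapts Perles' argument for zigzag paths in convex geometric graphs (see \cite{FJKMV}).

\begin{proposition}\label{PROP:alpha}
We have $\alpha(\CC_N)\le(k-1)N/2$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:alpha}]
Let $I$ be an independent set. For $pq\in I$, call $|I\cap L(p,q)|$ the \emph{rank} of $pq$ at $p$. The chords of $I$ that end at a point $p$ have distinct ranks at $p$.

Let $a=\lfloor(k-1)/2\rfloor\ge2$. At most $aN$ chords of $I$ have rank less than $a$ at one of their ends. Every other chord of $I$ has both ranks at least $a$. The sum of these ranks is at most $k-2$, since otherwise $I$ would contain an edge of the form \eqref{equ:edge}.

If $k$ is odd, then $2a=k-1$, so there is no such chord. If $k$ is even, then $2a=k-2$, so every such chord has rank exactly $a$ at both ends, and there are at most $N/2$ of them. In both cases $|I|\le(k-1)N/2$.
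\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:lower}]
Let $N=\lfloor2(t-1)/(k-1)\rfloor$. By Propositions~\ref{PROP:free} and~\ref{PROP:alpha}, the $k$-graph $\CC_N$ is $F^k$-free and satisfies $\alpha(\CC_N)\le t-1$. Therefore $r_k(F^k,t)>\binom N2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. A note on Ramsey numbers. \emph{J. Combin. Theory Ser. A}, 29:354--360, 1980.

\bibitem{BDM} A.~Basu, A.~Dhawan, and A.~Methuku. Ramsey numbers of loose triangles versus cliques. arXiv:2611.16957, 2026.

\bibitem{BLM} T.~Bohman, X.~Liu, and D.~Mubayi. Independent sets in hypergraphs omitting an intersection. arXiv:2101.04258, 2021.

\bibitem{CM} J.~Cooper and D.~Mubayi. Sparse hypergraphs with low independence number. \emph{Combinatorica}, 37:31--40, 2017.

\bibitem{Fu} Z.~F\"uredi. On finite set-systems whose every intersection is a kernel of a star. \emph{Discrete Math.}, 47:129--132, 1983.

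\bibitem{FJKMV} Z.~F\"uredi, T.~Jiang, A.~Kostochka, D.~Mubayi, and J.~Verstra\"ete. Tight paths in convex geometric hypergraphs. \emph{Adv. Comb.}, 2020.

\bibitem{HHKP} Z.~Hefty, P.~Horn, D.~King, and F.~Pfender. Improving $R(3,k)$ in just two bites. arXiv:2510.19718, 2025.

\bibitem{Kim} J.~H. Kim. The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$. \emph{Random Structures Algorithms}, 7:173--207, 1995.

\bibitem{KMV} A.~Kostochka, D.~Mubayi, and J.~Verstra\"ete. Hypergraph Ramsey numbers: triangles versus cliques. \emph{J. Combin. Theory Ser. A}, 120:1491--1507, 2013.

\bibitem{Le} N.~Lebedev. Independent sets in hypergraphs with forbidden intersections and degree bounds. arXiv:2612.37665, 2026.

\bibitem{Loh} P.-S. Loh. A note on embedding hypertrees. \emph{Electron. J. Combin.}, 16, Note 18, 2009.

\bibitem{Lo} L.~Lov\'asz. On decomposition of graphs. \emph{Studia Sci. Math. Hungar.}, 1:237--238, 1966.

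\bibitem{MP} D.~Mubayi and O.~Pikhurko. A new generalization of Mantel's theorem to $k$-graphs. \emph{J. Combin. Theory Ser. B}, 97:669--678, 2007.

\bibitem{Sh} J.~B. Shearer. A note on the independence number of triangle-free graphs. \emph{Discrete Math.}, 46:83--87, 1983.

\bibitem{Tu} P.~Tur\'an. On an extremal problem in graph theory (in Hungarian). \emph{Mat. Fiz. Lapok}, 48:436--452, 1941.

\end{thebibliography}
\end{document}
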